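\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\CM}{{\rm CM}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}

\title{Distances in uniform simple graphs with heavy-tailed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hopcount, or distance between two random nodes, in a graph drawn uniformly from all \emph{simple} graphs on $N$ nodes with given degrees. We assume only that the degrees have a bounded moment of some positive order and are at most $N^{1-\eps}$. Their variance and their mean may be infinite, and no slack in the Erd\H{o}s--Gallai inequalities is required.

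The main result is that the law of the hopcount agrees, up to a polynomially small error, with its law in an explicit model whose edges between high-degree nodes are independent and have maximum-entropy probabilities. For power laws with exponent $\tau\in(2,3)$, we deduce that the limit laws known for the configuration model also hold for the uniform simple graph. For $\tau\in(1,2)$ and degrees truncated at $N^\alpha$, the two models again agree when $\alpha<1/\tau$. At $\alpha=1/\tau$ the hopcount is $3$ or $4$, with probabilities that we identify.
\end{abstract}

\noindent\textit{AMS 2020 subject classifications: Primary 05C80, Secondary 05C12, 60C05.}

\section{Introduction}
Many complex networks have short distances and heavy-tailed degrees. The relation between these properties is well understood in the configuration model, where stubs are paired uniformly at random. For a power law with exponent $\tau$, the hopcount has order $\log N$ when $\tau>3$ \cite{HHV}, has order $\log\log N$ when $\tau\in(2,3)$ \cite{HHZ07}, and is bounded when $\tau\in(1,2)$ \cite{HHZ04}. In each case its asymptotic distribution is known.

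The configuration model is a multigraph. Most observed networks are simple, and the natural reference model for them is the uniform simple graph with the same degrees. This is the configuration model conditioned on having no loops or multiple edges. When the variance of the degrees is infinite, the conditioning event has vanishing probability, so the results above do not carry over. When the mean is infinite, the conditioning can alter a positive fraction of all edges. Indeed, the giant nodes responsible for the short distances in \cite{HHZ04} have degrees far above $N$.

In this paper we find the distribution of the hopcount in the uniform simple graph, for a class of degree sequences that covers all three ranges of $\tau$ and requires no regularity of the tail. Section \ref{s:model} defines the models and Section \ref{s:res} contains the results. These are explained informally in Section \ref{s:heur} and compared with the literature in Section \ref{s:rel}.

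\subsection{The model}\label{s:model}
Let $d_1,\dots,d_N$ be positive integers that form the degree sequence of some simple graph. Write $L=\sum_vd_v$ and $\Delta=\max_vd_v$. Our standing assumption is that, for some fixed $\eps\in(0,\frac1{10}]$,
\begin{equation}\label{A}
\Delta\le N^{1-\eps}\qquad\text{and}\qquad \frac1N\sum_vd_v^{\,\eps}\le\frac1\eps .
\end{equation}
For small $\eps$, the second condition holds with high probability for i.i.d.\ power-law degrees with any $\tau>1$, truncated or not. Let $G$ be uniform among the simple graphs with these degrees. The \emph{hopcount} $H_N$ is the distance in $G$ between two independent uniform nodes $U$ and $V$.

We compare $G$ with a graph built from node weights. For $x\in(0,\infty)^N$ let
$$
\Psi(x)=\sum_{u<v}\log(1+x_ux_v)-\sum_vd_v\log x_v .
$$
This function is convex in $\log x$. By duality, $\inf\Psi$ is the maximum of $\sum_{u<v}h(p_{uv})$ over symmetric matrices with entries in $[0,1]$, zero diagonal and row sums $d_v$, where $h$ is the binary entropy function. The infimum need not be attained, so we fix any $x$ with $\Psi(x)\le\inf\Psi+N^{-3}$. Put
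$$
f(s)=\frac s{1+s},\qquad p_{uv}=f(x_ux_v),\qquad X=\sum_vx_v,\qquad q_v=\frac{x_v}X .
$$
The second derivative of $\Psi$ in $\log x_v$ is at most $N/4$. Hence
\begin{equation}\label{deg}
\tilde d_v:=\sum_{u\ne v}p_{uv}\quad\text{satisfies}\quad|\tilde d_v-d_v|\le 1/N .
\end{equation}

Call a node \emph{light} if its degree is at most $B=N^{\eps/4}$, and \emph{heavy} otherwise. The graph $G^*$ is constructed as follows.
\begin{itemize}
\item[(i)] Any two heavy nodes $a,b$ are joined with probability $p_{ab}$, independently.
\item[(ii)] Each light node $u$ has $d_u$ stubs. Independently, each of these is attached to the heavy node $w$ with probability $q_w$, and is declared \emph{free} with the remaining probability $q_0=\sum_{u\text{ light}}q_u$.
\item[(iii)] The free stubs are paired uniformly at random. If their number is odd, one is left over.
\end{itemize}
Loops and multiplicities in $G^*$ are ignored, and $H_N^*$ denotes its hopcount. We also need
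\begin{equation}\label{kappa}
\kappa=\min_v\kappa_v,\qquad \kappa_v=\sum_{u\ne v}q_u(1-p_{uv})=\frac{\tilde d_v}{x_vX},\qquad \delta=\frac{\eps^2}{100}.
\end{equation}
Thus $\kappa$ is small when some node is adjacent to nearly all of the weight.

\subsection{Main results}\label{s:res}
Below, $c$ and $C$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on $\eps$, and $N$ is large in terms of $\eps$.

\begin{theorem}\label{t:main}
For every degree sequence satisfying \eqref{A},
$$
\sum_{k\le N^c}\big|\prob(H_N=k)-\prob(H^*_N=k)\big|\le N^{-c}.
$$
\end{theorem}

\noindent{\bf Remark:} If all degrees are at least $3$, then $G$ is connected with high probability and its diameter is $O_\prob(\log N)$ \cite{AC}. The total variation distance between $H_N$ and $H_N^*$ then tends to $0$. Finite distances are also logarithmic whenever $G$ has a giant component and the fraction of nodes of degree $2$ stays away from $1$ \cite{ARY}. In that case too, Theorem \ref{t:main} determines the whole law of $H_N$.
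\medskip

Unless $\kappa$ is very small, the comparison extends well beyond the hopcount. A set $\cA$ of graphs has \emph{width at most $k$} if there is a collection of edge sets of size at most $k$, called \emph{witnesses}, such that a graph belongs to $\cA$ exactly when it contains a witness.

\begin{theorem}\label{t:width}
Assume \eqref{A} and $\kappa\ge N^{-\delta}$. For every $\cA$ of width at most $k$,
$$
|\prob(G\in\cA)-\prob(G^*\in\cA)|\le kN^{-c}.
$$
\end{theorem}

This covers the distance between any two prescribed nodes. After conditioning on weights attached to all pairs of nodes, it also covers percolation and first passage percolation along paths of at most $N^{c/2}$ edges.

The next theorem is a counterpart for simple graphs of the two-point law in \cite{HHZ04}.

\begin{theorem}\label{t:34}
Assume \eqref{A}, and let $I_1,I_2,\dots,J_1,J_2,\dots$ be i.i.d.\ nodes with law $q$, independent of $U$ and $V$.
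\begin{enumerate}
\item[{\rm (i)}] $\prob(H_N\le2)\le N^{-c}$, and
\begin{equation}\label{four}
\prob(H_N\ge4)=\expec\Big[\prod_{i=1}^{d_U}\prod_{j=1}^{d_V}\frac1{1+x_{I_i}x_{J_j}}\Big]+O(N^{-c}).
\end{equation}
\item[{\rm (ii)}] If $\kappa<N^{-\delta}$, or if all but $o(L)$ stubs belong to nodes of degree at least $N^{-\delta}\sqrt L$, then $\prob(H_N\in\{3,4\})\to1$.
\end{enumerate}
\end{theorem}

Part (ii) applies to power laws with $\tau\in(1,2)$ truncated at a constant times $N^{1/\tau}$, whenever the sequence is graphical. In this regime simplicity can change the answer. For example, give $n=\lfloor N^{3/4}\rfloor$ nodes the degree $\lfloor\rho n\rfloor$, where $0<\rho<1$, and give the others degree $1$. Then $\prob(H_N=3)\to\rho$, whereas the configuration model gives $1-e^{-\rho}$.

Our last theorem gives conditions under which simplicity does not change the answer. Let $H_N^{\CM}$ be the hopcount in the configuration model with the same degrees, and let $J$ be the sum of the $\Delta$ largest degrees. For infinite variance we use the hypotheses of van der Hofstad and Komj\'athy \cite[Assumptions 1.1--1.3 and 1.7]{HK}, with a constant truncation exponent $\beta$:
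\begin{itemize}
\item[(P)] All degrees are at least $2$. There are $\tau\in(2,3)$, $0<\beta\le1/(\tau-1)$, $\gamma\in(0,1)$ and $C_1$ such that, for each $a>0$ and large $N$, we have $\Delta\le N^{\beta(1+a)}$, and the fraction of degrees above $y$ is within a factor $\exp(C_1(\log y)^\gamma)$ of $y^{1-\tau}$ for $y\le N^{\beta(1-a)}$. The empirical degree law and its size-biased version converge in total variation at a polynomial rate. Finally, $\lim_k(\tau-2)^k\log Z_k$ has no atoms in $(0,\infty)$, where $Z_k$ is the size of generation $k$ in the limiting branching process.
\end{itemize}
Apart from the condition on atoms, (P) is the standard description of i.i.d.\ or truncated power-law degrees; see \cite{HK}.

\begin{theorem}\label{t:cm}
\begin{enumerate}
\item[{\rm (i)}] If \eqref{A} holds and $J\le N^{-\eps}L$, then $x_v=(1+O(N^{-\eps}))d_v/\sqrt L$ for all $v$, and $\kappa\to1$.
\item[{\rm (ii)}] If \eqref{A} holds and $\Delta^2\le N^{-\eps}L$, then Theorem \ref{t:main} holds with $H_N^{\CM}$ in place of $H_N^*$.
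\item[{\rm (iii)}] For graphical sequences satisfying {\rm (P)}, the total variation distance between $H_N$ and $H_N^{\CM}$ tends to $0$.
\end{enumerate}
\end{theorem}

By (iii), the fluctuation laws of \cite{HHZ07,HK} hold for uniform simple graphs. Part (ii) covers i.i.d.\ degrees with $\tau\in(1,2)$ conditioned to be below $N^\alpha$, for every $\alpha<1/\tau$. Together with \cite{EHHZ}, it gives $\prob(H_N=k+3)\to1$ when $k\ge1$ and $1/(\tau+k)<\alpha<1/(\tau+k-1)$.

\subsection{Heuristics}\label{s:heur}
A hub in a simple graph cannot use a neighbour twice. To reach its prescribed degree, it must attract the other nodes more strongly than its degree suggests. The weights $x_v$ measure this attraction. A heavy node has so many edges that a small error in its degree is harmless. The degrees of light nodes drive the fluctuations of the hopcount, and must be kept exact.

The graphs $G$ and $G^*$ can be far apart in total variation, so we do not try to couple them exactly. Instead we reveal the edges of $G$ in random order, and show that each edge appears at the same rate as in $G^*$, up to a factor $1+O(N^{-c})$. A path has few edges, so only few of these errors matter.

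The rates are found by a switching. The result involves, for each node, the fraction of light stubs that are attached outside its neighbourhood. These fractions are random and unknown. We freeze them by conditioning on a noisy reading, which hardly affects the switching. The degree constraints then force the readings to reproduce the weights $x_v$.

The argument fails when one node is adjacent to nearly all the weight. In that case the hopcount is at most $4$, and we only need the probability that it is $3$. This is a macroscopic quantity, which an entropy estimate determines.

\subsection{Related work}\label{s:rel}
Our starting point is the paper of van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ04}. Their question about truncation below $N^{1/\tau}$ was answered for the configuration model in \cite{EHHZ}. The limit laws in \cite{HHV,HHZ07,HK} also concern that model. It is simple with probability bounded away from zero only when $\sum_vd_v^2=O(L)$ \cite{Janson}.

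For uniform simple graphs with general degrees, Addario-Berry and Crudele \cite{AC} and Addario-Berry, Reed and Yap \cite{ARY} bound the order of the diameter. We know of no earlier result on the distribution of the hopcount in this model when the variance or the mean is infinite. Edge probabilities were estimated by switchings in \cite{McKay}, for $\tau\in(2,3)$ in \cite{GHSS}, and for $J=o(L)$ by Gao and Ohapkin \cite{GO}. Our switching belongs to this tradition, but $J$ may be comparable to $L$.

The graph with independent edges of probabilities $p_{uv}$ is the generalized random graph, or $\beta$-model \cite{BDM,CDS}. It is compared with $G$ for dense graphs in \cite{CDS,BH}. Mehrdad \cite{Meh} proves closeness in cut metric when the average degree grows fast enough, and we use his lower bound on the number of graphs with given degrees. The sandwich couplings of \cite{KV,GIM} have a similar purpose to Theorem \ref{t:width}, but require large degrees throughout. The use of Laplace noise is borrowed from differential privacy \cite{DMNS}, and our interpolation is a version of Lindeberg's replacement method.

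\subsection{Organization of the paper}
Theorem \ref{t:width} is proved in Section \ref{s:width}, Theorems \ref{t:main} and \ref{t:34} in Section \ref{s:main}, and Theorem \ref{t:cm} in Section \ref{s:cm}. Section \ref{s:concl} lists the cases that remain open. Four technical lemmas are stated in Section \ref{s:width} and proved in the appendix.

\section{Proof of Theorem \ref{t:width}}\label{s:width}
We assume \eqref{A} throughout. A bound on $\kappa$ is assumed only where stated. Put
$$
\eta=B\Delta/N\le N^{-3\eps/4},\qquad \theta=N^{-\eps/20},\qquad T=1-\theta .
$$
There are at most $N^{1-\eps^2/4}/\eps$ heavy nodes. The number $S$ of light stubs therefore satisfies $N/2\le S\le NB$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $\exp(-N^c)$, and error terms of this size are called \emph{negligible}.

The first two lemmas concern the weights.

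\begin{lemma}\label{l:weights}
{\rm (a)} We have $\max_vq_v=O(\Delta/N)$ and $L-1\le X^2\le(L+1)/\kappa$. If $u$ is light, then $x_u=(1+O(\eta))d_u/X$, and $x_ux_v=O(\eta)$ for all $v$. In particular, $q_0=(1+O(\eta))S/X^2$.

{\rm (b)} If $\kappa\ge N^{-\delta}$, then $\sum_{v\notin W}q_v\ge\kappa^2/4$ for every set $W$ of at most $\Delta$ nodes.
\end{lemma}

\begin{lemma}\label{l:stab}
Let $y\in(0,\infty)^N$, $|y|=\sum_vy_v$ and $e_v=\sum_{u\neq v}f(y_uy_v)$. Suppose that for all $v$,
$$
|e_v-\tilde d_v|\le\zeta e_v\qquad\text{and}\qquad e_v\ge\chi y_v|y|,
$$
where $\chi\ge N^{-\eps/10}$ and $0<\zeta\le\chi^4/1000$. Then $x_v=(1+O(\zeta\chi^{-4}))y_v$ for all $v$.
\end{lemma}

Label the stubs of all nodes, and generate $G$ from a pairing $\omega$ that is uniform among those giving a simple graph. We write $[s]$ for the node of the stub $s$, and $\omega(s)$ for its partner. In either $G$ or $G^*$, let $K$ be the graph induced on the heavy nodes. For a light stub $s$, let $\phi(s)$ be the heavy node to which it is attached, and put $\phi(s)=0$ if there is none. The law of $(K,\phi)$ is denoted by $\prob$ for $G$ and by $\prob^*$ for $G^*$.

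\begin{lemma}\label{l:transfer}
For every event $\mathcal E$ determined by $(K,\phi)$,
$$
\prob(\mathcal E)\le\exp\big(N^{1-\eps^2/8}\big)\,\prob^*(\mathcal E)^{1/2}.
$$
\end{lemma}

We now introduce the noisy readings. Single out one stub of each light node and call it a \emph{probe}. For $\xi\subseteq\omega$, let $\Pi_\xi$ be the set of probes not used by $\xi$, and define
$$
m_a(\omega,\xi)=\frac{\#\{\sigma\in\Pi_\xi:[\omega(\sigma)]\not\sim a\}}{|\Pi_\xi|}\quad(1\le a\le N),\qquad
m_0(\omega,\xi)=\frac1{|\Pi_\xi|}\sum_{\sigma\in\Pi_\xi}m_{[\omega(\sigma)]}(\omega,\xi).
$$
Here $\sim$ is adjacency in the graph of $\omega$, and no node is adjacent to itself. Let $E_0,\dots,E_N$ be i.i.d.\ with density $\frac12e^{-|y|}$, independent of $\omega$, and put
$$
R_a=m_a(\omega,\varnothing)+N^{-\eps/2}E_a\quad(0\le a\le N),\qquad R_*=\min_{a\ge1}R_a .
$$

Give the pairs of $\omega$ independent uniform arrival times in $[0,1]$, and let $\omega_t$ be the set of pairs that have arrived by time $t$. Fix $t\le T$ and condition on $\omega$. By the bounded differences inequality, w.o.p.\ each count of probes above is within $N^{3/5}$ of $1-t$ times its initial value. The count of pairs of probes that defines $m_0$ is w.o.p.\ within $N^{8/5}$ of $(1-t)^2$ times its initial value. Hence the event
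$$
\mathcal G_t=\big\{|m_a(\omega,\omega_t)-R_a|\le N^{-\eps/3}\text{ for all }0\le a\le N\big\}
$$
holds w.o.p. We call $(R,\xi)$ \emph{regular at time $t$} if two conditions hold.
\begin{itemize}
\item[(i)] $\prob(\mathcal G_t^c\mid R,\,\omega_t=\xi)$ is negligible.
\item[(ii)] The proportion of stubs not used by $\xi$ is within $\theta^2$ of $1-t$ in each of the following sets: the probes, the light stubs, all stubs, and the stubs of any one heavy node.
\end{itemize}
By the inequalities of Markov and Hoeffding, and since $\theta^4B=N^{\eps/20}$, the pair $(R,\omega_t)$ is regular w.o.p., uniformly in $t\le T$. Let $r_a$, $S_\xi$ and $L_\xi$ be the numbers of unused stubs at $a$, at the light nodes, and in total.

\begin{lemma}\label{l:switch}
Let $(R,\xi)$ be regular at time $t\le T$, with $R_*\ge N^{-3\delta}$. Let $s,s'$ be unused stubs at distinct nodes $a,b$ that are not joined by $\xi$. Then
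$$
\prob\big(\omega(s)=s'\mid R,\,\omega_t=\xi\big)=\big(1+O(N^{-\eps/4})\big)\frac{\rho}{1+r_ar_b\rho},\qquad\text{where }\ \rho=\frac{R_0}{L_\xi R_aR_b}.
$$
\end{lemma}

The next proposition identifies the readings.

\begin{proposition}\label{p:read}
{\rm (a)} If $\kappa\ge N^{-\delta}$, then w.o.p.\ $R_*\ge N^{-3\delta}$ and, for all nodes $a,b$,
\begin{equation}\label{ident}
\frac{R_0}{LR_aR_b}=\big(1+O(N^{-\eps/5})\big)\frac{x_ax_b}{d_ad_b}.
\end{equation}
{\rm (b)} If $\kappa<N^{-\delta}$, then w.o.p.\ some node $a$ has $m_a(\omega,\varnothing)\le3N^{-\delta/2}$.
\end{proposition}

\pf{Proof} Suppose that $(R,\varnothing)$ is regular at time $0$ and that $R_*\ge N^{-3\delta}$. Put $y_a=d_a\sqrt{R_0/L}/R_a$. Summing Lemma \ref{l:switch} over the stubs $s$ of $a$ and over all stubs $s'$ at other nodes gives
$$
d_a=\big(1+O(N^{-\eps/4})\big)\sum_{b\ne a}f(y_ay_b).
$$
Also $y_a|y|\le d_aR_0/R_*^2$, and $R_0\le1+o(1)$. So Lemma \ref{l:stab} applies with $\chi=R_*^2/2$. Since $\delta\le\eps/1000$, it gives $x_a=(1+O(N^{-\eps/5}))y_a$. This proves \eqref{ident}, and by \eqref{kappa} it also shows that $\kappa\ge R_*^2/2$. Hence, if $\kappa<N^{-\delta}$, then w.o.p.\ $R_*\le2N^{-\delta/2}$. Part (b) follows.

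It remains to bound $R_*$ from below when $\kappa\ge N^{-\delta}$. Let $W$ be a set of at most $\Delta$ heavy nodes. Under $\prob^*$, the events $\{\phi(\sigma)\notin W\}$ are independent for different probes $\sigma$. By Lemma \ref{l:weights}(b), each has probability at least $\kappa^2/4$. The fraction of probes for which they occur is thus at least $\kappa^2/8$, except with probability $\exp(-\kappa^2N/64)$. There are at most $(N+1)^\Delta$ sets $W$. By Lemma \ref{l:transfer}, the same lower bound holds in $G$, w.o.p., for all $W$ at once.

Take for $W$ the set of heavy neighbours of $a$. At most $B\Delta$ probes are attached to light neighbours of $a$. Therefore $m_a(\omega,\varnothing)\ge\kappa^2/8-2\eta$ for all $a$, and w.o.p.\ $R_*\ge N^{-3\delta}$.
\qed

\pf{Proof of Theorem \ref{t:width}} The proof has four steps.

\emph{Step 1: an arrival process.} We define a Markov process $(Z_t)_{t\le T}$ with three kinds of edges.
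\begin{itemize}
\item A pair $ab$ of heavy nodes, if not yet present, arrives at rate $p_{ab}/(1-tp_{ab})$. It is thus present at time $t$ with probability $tp_{ab}$.
\item For each heavy $w$, at rate $Sq_w$, a uniformly chosen unused light stub is attached to $w$.
\item At rate $Sq_0/2$, a uniformly chosen pair of unused light stubs is joined.
\end{itemize}
An arrival is ignored if too few light stubs remain. Light stubs are requested at total rate $S$. Suppose that the process starts at time $t$ with $S_\xi\ge(1-t-\theta^2)S$ unused light stubs. Then w.o.p.\ at most $S_\xi-2$ are requested by time $T$, so ignored arrivals cause only negligible errors.

We regard $\omega_t$ as a state of $Z$ by forgetting the labels of heavy stubs. Write $\mu_t(e)$ for the rate at which $Z$ would add the edge $e$ to this state.

\emph{Step 2: the rates agree.} Given $R$ and the history up to time $t$, the edge $e$ is added to $\omega_t$ at rate
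$$
\lambda_t(e)=\prob(e\text{ is in }\omega\mid R,\omega_t)/(1-t).
$$
Call an edge at a light stub \emph{redundant} if it is a loop or joins two nodes that are already joined. For such edges $\lambda_t(e)=0$.

Assume that $(R,\omega_t)$ is regular and that the conclusion of Proposition \ref{p:read}(a) holds. In Lemma \ref{l:switch} we then have $\rho=(1+O(\theta))x_ax_b/((1-t)d_ad_b)$. Moreover $r_w=(1+O(\theta))(1-t)d_w$ for heavy $w$, and $r_ar_b\rho=O(\eta/\theta)$ if $a$ or $b$ is light. Using Lemma \ref{l:weights}(a), we find that up to a factor $1+O(\theta)$ the rates $\lambda_t(e)$ of the three kinds of non-redundant edges are
$$
\frac{f((1-t)x_ax_b)}{1-t}=\frac{p_{ab}}{1-tp_{ab}},\qquad \frac{q_w}{1-t},\qquad \frac1{(1-t)^2X^2}.
$$
The corresponding rates of $Z$ are $p_{ab}/(1-tp_{ab})$, $Sq_w/S_\xi$ and $Sq_0/(S_\xi(S_\xi-1))$, where $\xi=\omega_t$. Hence
\begin{equation}\label{rates}
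\lambda_t(e)=(1+O(\theta))\mu_t(e)\qquad\text{for all non-redundant }e.
\end{equation}
An unused light stub $s$ lies in redundant edges to at most $B$ heavy nodes and to at most $B(B+1)$ light stubs. Consequently
\begin{equation}\label{stubrate}
\sum_{e\ni s}\mu_t(e)\le\frac C{1-t},\qquad \sum_{e\ni s,\ e\text{ redundant}}\mu_t(e)\le\frac{C\theta}{1-t}.
\end{equation}

\emph{Step 3: interpolation.} Let $u_t(\xi)=\prob(Z_T\in\cA\mid Z_t=\xi)$. The backward equation for $Z$ gives
\begin{equation}\label{duhamel}
\prob(\omega_T\in\cA)-\prob(Z_T\in\cA)=\int_0^T\expec\sum_e\big(\lambda_t(e)-\mu_t(e)\big)\big(u_t(\omega_t+e)-u_t(\omega_t)\big)\,dt .
\end{equation}
All total rates are at most $N^C$. We may therefore restrict the expectation to the event assumed in Step 2. Fix $t$ and such a state $\xi=\omega_t$.

Call an edge of a configuration in $\cA$ \emph{pivotal} if deleting it leaves a configuration outside $\cA$. There are at most $k$ pivotal edges. Let $u^e$ be the probability of $\cA$ when $Z$ is started from $\xi$ with the light stubs of $e$ withdrawn, but without adding $e$. For a heavy pair $e$ this means $u^e=u_t(\xi)$. Put $I(e)=u_t(\xi+e)-u^e\ge0$, and note that $I(e)=0$ for redundant $e$. We claim that
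\begin{equation}\label{piv}
(T-t)\sum_e\mu_t(e)I(e)\le 2k .
\end{equation}

Consider first a heavy pair $e$. Let $\pi$ be its probability of arriving in $(t,T]$, and let $P$ be the probability that it would be pivotal if present. Then $I(e)=(1-\pi)P$, and
\begin{equation}\label{hazard}
(T-t)\mu_t(e)(1-\pi)\le\pi .
\end{equation}
So the heavy pairs contribute at most the expected number of them that arrive and are pivotal.

The other arrivals form a homogeneous Poisson process. By Mecke's formula, the expected number of pivotal ones is $T-t$ times the sum, over types of arrival, of the rate times the probability that one extra arrival of that type is pivotal. Stubs are allotted uniformly without replacement, so we may allot those of the extra arrival first. Up to a negligible error, this expected number is therefore their contribution to the left side of \eqref{piv}. The claim follows.

Next we bound $u^e-u_t(\xi)$ when $e$ contains light stubs. For each configuration in $\cA$, fix one witness. Let $b(s)$ be the probability that $Z_T\in\cA$ and that its witness uses the edge at the light stub $s$, when $Z$ starts from $\xi$. Then $\sum_sb(s)\le2k$.

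Run $Z$ from $\xi$. Afterwards, replace each stub of $e$ that was used by a uniformly chosen unused stub outside $e$. The new configuration has the law that defines $u^e$, and it is independent of the set of positions where replacements were made. Each position is replaced with probability at most $2/S_\xi$. Membership of $\cA$ can change only if the old witness uses a stub of $e$, or the new witness uses a replaced position. Thus, up to a negligible error,
$$
|u^e-u_t(\xi)|\le\sum_{s\in e}b(s)+\frac{4k}{S_\xi}.
$$

Combining this with \eqref{rates}, \eqref{stubrate} and \eqref{piv}, we see that the integrand in \eqref{duhamel} has absolute value at most $\min\{N^C,\,Ck\theta/(T-t)\}$. Therefore
\begin{equation}\label{step3}
|\prob(\omega_T\in\cA)-\prob(Z_T\in\cA)|\le Ck\theta\log N .
\end{equation}

\emph{Step 4: the missing edges.} A given witness in $G$ has fully arrived by time $T$ with probability at least $1-k\theta$. So $|\prob(G\in\cA)-\prob(\omega_T\in\cA)|\le k\theta$.

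Let $i,j$ be the numbers of light--light and light--heavy edges in $Z_T$, and let $i^*,j^*$ be these numbers in $G^*$, with multiplicities. By Lemma \ref{l:weights}(a) and $L\le N^{2-\eps}$, we have $Sq_0\ge c\kappa N^{\eps}\ge B$. If heavy nodes exist, then also $S(1-q_0)\ge B/4$. This is clear when $q_0\le\frac12$. Otherwise $X^2\le3S$, and every heavy $w$ has $Sq_w\ge S\tilde d_w/X^2\ge B/4$.

Chernoff's bound now gives, w.o.p., $(1-2\theta)i^*\le i\le i^*$ and $(1-2\theta)j^*\le j\le j^*$. Given these numbers, both graphs allot light stubs uniformly and choose heavy endpoints independently in proportion to $q_w$. We can thus obtain $Z_T$ from $G^*$ by deleting $i^*-i$ and $j^*-j$ uniformly chosen edges of the two kinds, and deleting each edge of $K$ with probability $\theta$. A witness survives with probability at least $1-2k\theta$. Together with \eqref{step3}, this proves the theorem.
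\qed

\section{Proof of Theorems \ref{t:main} and \ref{t:34}}\label{s:main}
We begin with the distances up to three. This part needs no condition on $\kappa$.

\pf{Proof of Theorem \ref{t:34}(i)} We prove the statement for both $H_N$ and $H_N^*$. Call a node \emph{small} if its degree is at most $N^\delta$. By \eqref{A}, $U$ and $V$ are small with probability $1-O(N^{-c})$.

In both graphs, w.o.p.\ every node has $O(B\Delta)$ light neighbours. For $G^*$ this follows from $Sq_w=O(B\Delta)$. Hence a small node reaches only $O(N^\delta B^2\Delta)\le N^{1-c}$ light nodes by paths that have length at most $2$, or have length $3$ and a light interior node. So the hopcount is at most $2$ with probability at most $N^{-c}$. It is at most $3$ with probability $\expec\Phi(K,\phi)+O(N^{-c})$, where
$$
\Phi(K,\phi)=N^{-2}\,\#\{(u,v)\text{ small}:\ \phi(s)\phi(s')\in K\text{ for some stubs $s$ of $u$ and $s'$ of $v$}\}.
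$$

In $G^*$, the stubs of $U$ and $V$ may be generated from $I_1,I_2,\dots$ and $J_1,J_2,\dots$, with a light node standing for a free stub. The nodes used are distinct with probability $1-O(N^{2\delta}\Delta/N)$. Each factor in \eqref{four} that involves a light node is $1-O(\eta)$. This proves \eqref{four} for $H_N^*$. It remains to show that $\expec\Phi$ and $\expec^*\Phi$ differ by $O(N^{-c})$.

The function $\Phi$ may depend too strongly on single edges between hubs, so we modify it. Call a pair $ab$ of heavy nodes \emph{forced} if $q_aq_b\ge N^{5\delta-1}$, and let $K^+$ be $K$ with all forced pairs added. We claim that in both models
\begin{equation}\label{forced}
\expec\big[\Phi(K^+,\phi)-\Phi(K,\phi)\big]=O(N^{-\delta}).
\end{equation}
In $G^*$, a forced pair is absent with probability at most $1/(X^2q_aq_b)\le2N^{-5\delta}$. Two small nodes have at most $N^{2\delta}$ pairs of stubs, so \eqref{forced} holds.

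In $G$, let $n_a$ be the number of small neighbours of $a$. The nodes with $n_a<N^{1-\delta}q_a$ have at most $N^{1-\delta}$ small neighbours in total, and so contribute $O(N^{-\delta})$ to \eqref{forced}. Every forced pair of the other nodes has $n_an_b\ge N^{1+3\delta}$.

Suppose that $a\not\sim b$ and $n_an_b\ge N^{1+3\delta}$. Choose small neighbours $u$ of $a$ and $v$ of $b$ that are distinct and non-adjacent. There are at least $n_an_b-(N^\delta+1)\min(n_a,n_b)\ge n_an_b/2$ choices. Replace $au,bv$ by $ab,uv$. Each graph arises in at most $N^{1+\delta}$ ways, so
$$
\expec\big[n_an_b;\ a\not\sim b,\ n_an_b\ge N^{1+3\delta}\big]\le2N^{1+\delta}.
$$
There are at most $N^{1-5\delta}$ ordered forced pairs. Summing over them and dividing by $N^2$ proves \eqref{forced}.

Finally, $\Phi(K^+,\phi)$ is concentrated under $\prob^*$. Given $K$, it depends on at most $N^{1+\delta}$ independent variables $\phi(s)$, each of which changes it by at most $2/N$. Its conditional mean given $K$ is a function of the independent indicators of the unforced pairs. The pair $ab$ changes this mean by at most $2N^{2\delta}q_aq_b$, and the squares of these bounds sum to at most $4N^{9\delta-1}$. Two applications of the bounded differences inequality give
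$$
\prob^*\big(|\Phi(K^+,\phi)-\expec^*\Phi(K^+,\phi)|>2N^{-\delta}\big)\le4\exp(-N^{1-11\delta}/2).
$$
Since $11\delta<\eps^2/8$, Lemma \ref{l:transfer} shows that this event is also negligible under $\prob$. With \eqref{forced}, this completes the proof.
\qed

\pf{Proof of Theorem \ref{t:main}} Suppose first that $\kappa\ge N^{-\delta}$. For fixed nodes $u,v$, the event that their distance is at most $k$ has width at most $k$. Theorem \ref{t:width} gives $|\prob(H_N\le k)-\prob(H_N^*\le k)|\le kN^{-c}$. The result follows after decreasing $c$.

Now let $\kappa<N^{-\delta}$. By Proposition \ref{p:read}(b), w.o.p.\ there is a node of $G$ that lies within distance $2$ of all but $3N^{1-\delta/2}$ light nodes. Hence $\prob(H_N>4)\le N^{-c}$.

For $G^*$, choose $a$ with $\kappa_a=\kappa$. By Lemma \ref{l:weights}(a), the node $a$ is heavy and $q_0\le2\kappa$. A given light stub is therefore attached to $a$, or to a heavy neighbour of $a$, with probability at least $1-3\kappa$. Hence also $\prob(H_N^*>4)\le N^{-c}$.

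By the preceding proof, both laws put mass $1-O(N^{-c})$ on $\{3,4\}$, and both satisfy \eqref{four}.
\qed

\pf{Proof of Theorem \ref{t:34}(ii)} The case $\kappa<N^{-\delta}$ has just been treated, so let $\kappa\ge N^{-\delta}$. Call a node \emph{giant} if its degree is at least $N^{-\delta}\sqrt L$. Giant nodes are heavy. By Lemma \ref{l:weights}(a), each has weight $x_a\ge\tilde d_a/X\ge N^{-2\delta}$.

If $a$ is giant and $v$ is not, then $x_v<x_a$ by \eqref{deg}. It follows that $\kappa_v\ge\kappa_a-q_v\ge\kappa_a/2$, and so $q_v/\tilde d_v\le2q_a/\tilde d_a$. Thus the giant nodes have total $q$-mass $1-o(1)$, and with high probability both $U$ and $V$ have a giant neighbour in $G^*$.

There are at least $L/(2\Delta)\ge N^\eps/2$ giant nodes. Each is a common neighbour of two given other giant nodes with probability at least $N^{-8\delta}/4$, independently. So $H_N^*\le4$ with high probability. Theorem \ref{t:main} and part (i) finish the proof.
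\qed

\section{Proof of Theorem \ref{t:cm}}\label{s:cm}
For part (i), take $y_v=d_v/\sqrt L$ in Lemma \ref{l:stab}. Then $y_v|y|=d_v$, and
$$
e_v=d_v\Big(1-\frac{d_v}L-\frac1L\sum_{u\ne v}d_uf(y_uy_v)\Big).
$$
The numbers $f(y_uy_v)$ lie in $[0,1]$ and their sum over $u$ is at most $\Delta$. So the last sum is at most $J$. Hence $e_v=(1+O(N^{-\eps}))\tilde d_v$, and part (i) follows from the lemma and \eqref{kappa}.

For the other parts we need two observations. Put $\lambda_{ab}=d_ad_b/L$. Let $Z^{\CM}$ be the arrival process of Step 1 in Section \ref{s:width}, but with $q_w=d_w/L$, with $q_0=S/L$, and with heavy pairs arriving at the constant rates $\lambda_{ab}$. The first observation is that, for $\cA$ of width at most $k$,
\begin{equation}\label{cmZ}
|\prob(\text{configuration model}\in\cA)-\prob(Z_T^{\CM}\in\cA)|\le Ck\theta\log N .
\end{equation}
Indeed, reveal the pairs of the configuration model in random order. Given $\omega_t=\xi$, any two unused stubs are paired with probability $1/(L_\xi-1)$. Under condition (ii) of regularity, this gives \eqref{rates} for all edges, together with the first bound in \eqref{stubrate}. Inequality \eqref{hazard} holds because $ye^{-y}\le1-e^{-y}$. So Step 3 and the first paragraph of Step 4 apply without change. This argument does not need the sequence to be graphical.

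The second observation is a comparison. Let $Z,Z'$ be two arrival processes with the same light stubs and heavy nodes. Suppose that each $q_w$, the number $q_0$, and the probability that each heavy pair is present at time $T$ are for $Z'$ at most $1+\vartheta$ times their values for $Z$. Deleting each edge of $Z'_T$ independently with probability $\vartheta$ then gives a graph that can w.o.p.\ be embedded in $Z_T$. Hence, up to a negligible error,
\begin{equation}\label{comp}
\prob(Z'_T\in\cA)\le\prob(Z_T\in\cA)+k\vartheta .
\end{equation}

In part (ii) we have $J\le\Delta^2\le N^{-\eps}L$, and all $\lambda_{ab}\le N^{-\eps}$. By part (i), the parameters of $Z$ and $Z^{\CM}$ agree up to a factor $1+O(N^{-\eps})$. The result follows from \eqref{step3}, Step 4, \eqref{cmZ} and \eqref{comp}.

For part (iii), we use the following consequence of \cite[Theorem 1.8 and Corollary 1.9]{HK}. Put $\ell_N=\log\log N/|\log(\tau-2)|$. Under (P), along any subsequence on which the fractional part of $\ell_N$ converges, $H_N^{\CM}-2\lfloor\ell_N\rfloor$ converges in distribution. The limit depends only on $\tau$, $\beta$, the limiting degree law and the limit of that fractional part.

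Under (P), we have $L=O(N)$, and for each $a>0$ the nodes of degree above $N^a$ carry a polynomially small fraction of the stubs. Therefore \eqref{A} and $J\le N^{-\eps}L$ hold for a small enough $\eps$.

Define a sequence $d'$ by replacing every degree $d_v>N^{\eps/2}$ by $\lceil d_v/\log^2N\rceil$. If parity requires it, add $1$ to one of the new degrees. The modified nodes remain heavy, and the total degree changes by a polynomially small fraction. The tail of the degrees changes only at polynomially large arguments, where its bounds change by a power of $\log N$. So $d'$ satisfies (P) with the same $\tau$, $\beta$ and limiting law. Let $H_N'$ and $\lambda'_{ab}$ refer to its configuration model.

We have $f(\lambda_{ab})\le1-e^{-\lambda_{ab}}$. In the other direction,
$$
1-e^{-\lambda'_{ab}}\le\big(1+O(\log^{-2}N)\big)f(\lambda_{ab}).
$$
To check this, note that the inequality is clear if $\lambda_{ab}\ge\log^2N$. It is also clear if one of the two degrees was not modified, since then $\lambda_{ab}\le N^{-\eps/2}$. In the remaining case, $\lambda'_{ab}\le2\lambda_{ab}/\log^4N\le f(\lambda_{ab})$.

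Part (i), \eqref{step3}, Step 4, \eqref{cmZ} and \eqref{comp} now give, uniformly in $k\le\log N$,
$$
\prob(H_N'\le k)-o(1)\le\prob(H_N\le k)\le\prob(H_N^{\CM}\le k)+o(1).
$$
After centring at $2\lfloor\ell_N\rfloor$, the two outer laws are tight and have the same subsequential limits. Since the variables are integer-valued, part (iii) follows.
\qed

\section{Conclusions}\label{s:concl}
Under \eqref{A}, the law of the hopcount in the uniform simple graph is determined by the exact degrees of the light nodes and the maximum-entropy weights of the heavy ones. Our proofs leave two cases open.
\begin{itemize}
\item[(i)] What happens when $\Delta=N^{1-o(1)}$? With hubs of linear degree, distance $2$ can have positive probability, as in \cite{HHZ04}. The stubs of a light node can then no longer be treated as independent.
\item[(ii)] Can the moment condition in \eqref{A} be dropped, so that the degree of a typical node may grow like a power of $N$?
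\end{itemize}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{l:weights}}
(a) The bounds on $X^2$ follow by summing $\tilde d_v=x_vX\kappa_v$ over $v$. Let $w$ have the largest weight. Since $\tilde d_w\le\Delta+1$ and there are at least $N/2$ light nodes, some light $u\neq w$ has $x_ux_w=O(\Delta/N)$. Also $x_uX\ge\tilde d_u\ge\frac12$. Hence $q_w=O(\Delta/N)$.

For any light $u$, we have
$$
\frac{x_uX(1-q_w)}{1+x_uXq_w}\le\tilde d_u\le x_uX .
$$
As $\tilde d_uq_w=O(\eta)$, this gives $x_uX=(1+O(\eta))d_u$. Then $x_ux_v\le x_uXq_w=O(\eta)$ for all $v$.

(b) We may take for $W$ the $\Delta$ nodes of largest weight. Put $\beta=\sum_{v\notin W}q_v$. If $\Delta\le N^{1/3}$, then $\beta\ge\frac12$ by (a). Otherwise, let $a$ be a node of degree $\Delta$. Since $x_aX\le(\Delta+1)/\kappa$, the sum of $p_{ua}$ over $u\notin W$ is at most $(\Delta+1)\beta/\kappa$. By \eqref{deg},
$$
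\sum_{u\in W\setminus\{a\}}(1-p_{ua})\le(\Delta+1)\beta/\kappa+1/N .
$$
Now $q_u$ increases with $x_u$, while $1-p_{ua}$ decreases. Chebyshev's sum inequality bounds $\sum_{u\in W\setminus\{a\}}q_u(1-p_{ua})$ by the last sum divided by $\Delta-1$. Thus $\kappa\le\kappa_a\le\beta+2\beta/\kappa+1/N$, which gives $\beta\ge\kappa^2/4$.
\qed

\subsection{Proof of Lemma \ref{l:stab}}
Let $w$ maximize $y_w$, and put $\nu_u=y_u|y|^{-1}(1+y_uy_w)^{-2}$. By the Cauchy--Schwarz inequality,
$$
\sum_u\nu_u\ge\Big(\frac{e_w}{y_w|y|}\Big)^2\ge\chi^2 .
$$
Since $|y|^2\ge\sum_ve_v\ge N/2$, each single term satisfies $\nu_u\le e_u/(\chi|y|^2)=o(\chi^2)$.

The function $g_{uv}(s)=f(y_uy_ve^s)-f(y_uy_v)$ is increasing and vanishes at $0$. A direct calculation gives
$$
|g_{uv}(s)|\ge\tfrac12\min(|s|,1)\,y_v|y|\nu_u\quad\text{for all }s,\qquad |g_{uv}(s)|\le2|s|\,y_uy_v\quad\text{for }|s|\le1 .
$$
Put $z_v=\log(x_v/y_v)$. For every $v$,
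\begin{equation}\label{bal}
\Big|\sum_{u\ne v}g_{uv}(z_u+z_v)\Big|=|\tilde d_v-e_v|\le\zeta y_v|y| .
\end{equation}

Let $M=\max_v|z_v|$, and choose $v$ and $\sigma\in\{-1,1\}$ with $\sigma z_v=M$. At this node all terms in \eqref{bal} have the same sign. Hence $\sum_{u\ne v}\nu_u\min(M+\sigma z_u,1)\le2\zeta$. With $t=16\zeta\chi^{-2}\le1$, the set $W=\{u\ne v:M+\sigma z_u\le t\}$ therefore has $\nu$-mass at least $\chi^2/2$.

Assume that $M>t$, since otherwise we are done, and choose $v'\in W$. Then $\sigma(z_u+z_{v'})\le t$ for all $u$, and $\sigma(z_u+z_{v'})\le-2(M-t)$ for $u\in W$. Applying \eqref{bal} at $v'$ gives
$$
\tfrac16\chi^2\min\big(2(M-t),1\big)\le\zeta+2t .
$$
So $\min(2(M-t),1)\le198\zeta\chi^{-4}<1$, and $M=O(\zeta\chi^{-4})$.
\qed

\subsection{Proof of Lemma \ref{l:transfer}}
Write $g(d)$ for the number of simple graphs with degrees $d$, and $\mathcal S(d)$ for the maximal entropy defined in Section \ref{s:model}. We use the following result of Mehrdad \cite[Theorems 1.2 and 6.1]{Meh}. For every graphical sequence $\bar d$ of $n\ge2$ positive integers,
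\begin{equation}\label{meh}
\log g(\bar d)\ge\mathcal S(\bar d)-Cn\log^2n ,
\end{equation}
with $C$ absolute. The error in \eqref{meh} is too large to apply it to $d$ itself, so we first merge light nodes. Below, $\mathrm{err}$ denotes terms that are $o(N^{1-\eps^2/8})$.

Partition the light nodes into blocks whose total degrees lie between $B^2$ and $3B^2$. Let each heavy node form a block by itself. Let $\bar d_i$ be the total degree of block $i$. The number $n$ of blocks is $O(N^{1-\eps^2/4})$, so $n\log^2n=\mathrm{err}$.

Let $p^\circ$ be the matrix that attains $\mathcal S(d)$. For any weights $x$, the difference $\Psi(x)-\mathcal S(d)$ is the sum of the Bernoulli relative entropies of $p^\circ_{uv}$ with respect to $f(x_ux_v)$. Hence $p^\circ$ is a limit of matrices to which Lemma \ref{l:weights}(a) applies.

For distinct blocks $i,j$, let $\bar p_{ij}$ be the sum of $p^\circ_{uv}$ over $u\in i$ and $v\in j$. If one of the blocks is light, then $\bar p_{ij}=O((B^2\Delta+B^4)/N)$. The squares of these entries thus sum to $\mathrm{err}$. The pairs inside light blocks have $p^\circ_{uv}=O(B^2/N)$, so their total entropy is $O(B^4\log N)=\mathrm{err}$.

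Put $\alpha_u=d_u/\bar d_i$ for $u\in i$. Gibbs' inequality gives
$$
\sum_{u\in i,\,v\in j}p^\circ_{uv}\log\frac{\bar p_{ij}}{p^\circ_{uv}}\le\sum_{u\in i,\,v\in j}p^\circ_{uv}\log\frac1{\alpha_u\alpha_v}.
$$
Since $p\log(e/p)-p^2\le h(p)\le p\log(e/p)$, summing over pairs of blocks yields
\begin{equation}\label{merge}
\mathcal S(d)\le\sum_{i<j}h(\bar p_{ij})+\sum_{u\text{ light}}d_u\log\frac1{\alpha_u}+\mathrm{err}.
\end{equation}

The row sum of $\bar p$ at a light block $i$ falls short of $\bar d_i$ by the internal mass $\lambda_i=\sum_{u\ne v\in i}p^\circ_{uv}$. By Lemma \ref{l:weights}(a), these deficits are $O(B^4/N)$ and lie within a constant factor of each other. In particular, none exceeds the sum of the others. So they are the row sums of a nonnegative symmetric matrix with zero diagonal, supported on the light blocks. Add this matrix to $\bar p$. Only entries that remain below $\frac12$ are increased, so the entropy does not decrease.

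The resulting matrix has entries in $[0,1]$ and row sums $\bar d_i$. Hence $\bar d$ satisfies the Erd\H{o}s--Gallai inequalities, and it is graphical because its sum is even. Moreover, \eqref{merge} holds with $\mathcal S(\bar d)$ in place of $\sum h(\bar p_{ij})$.

Take a simple graph with degrees $\bar d$, and distribute the edges at each light block among its members. This always gives a simple graph with degrees $d$, and different choices give different graphs. So
$$
g(d)\prod_{u\text{ light}}d_u!\ge g(\bar d)\prod_{i\text{ light}}\bar d_i!\,.
$$
By \eqref{meh}, \eqref{merge} and $m!\ge(m/e)^m$, we conclude that
\begin{equation}\label{count}
g(d)\prod_{u\text{ light}}d_u!\ \ge\ e^{\Psi(x)-S+\mathrm{err}}\prod_{u\text{ light}}d_u^{\,d_u}.
\end{equation}

The left side of \eqref{count} counts the realizations of $d$ with labelled light stubs. Fix a value of $(K,\phi)$ that can occur in $G$, and let $\ell$ be the number of stubs with $\phi(s)=0$. At most $(\ell-1)!!$ realizations give this value.

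Put $\mu=Sq_0$. By Lemma \ref{l:weights}(a), and since $S\eta=\mathrm{err}$, we have $(q_0X)^2=(1+O(\eta))\mu$ and
$$
\prod_{u\text{ light}}\Big(\frac{x_u}{d_u}\Big)^{d_u}=X^{-S}e^{\mathrm{err}},\qquad
\prod_{\substack{u<v\\ u\text{ or }v\text{ light}}}(1+x_ux_v)=e^{S-\mu/2+\mathrm{err}}.
$$
The remaining factors of $e^{-\Psi(x)}$ involve only heavy nodes. Their product is $\prob^*(K)\prod_{s:\phi(s)\ne0}x_{\phi(s)}$. Therefore \eqref{count} gives
$$
\prob(K,\phi)\le\prob^*(K,\phi)\,(\ell-1)!!\,\mu^{-\ell/2}e^{\mu/2+\mathrm{err}}\le\prob^*(K,\phi)\,e^{\Lambda(\ell)/2+\mathrm{err}},
$$
where $\Lambda(\ell)=\ell\log(\ell/\mu)-\ell+\mu$. In the last step we used $(\ell-1)!!\le2(\ell/e)^{\ell/2}$.

Under $\prob^*$, the variable $\ell$ is binomial with mean $\mu$. By Chernoff's bound it takes each value $j$ with probability at most $e^{-\Lambda(j)}$. Hence $\expec^*e^{\Lambda(\ell)}\le S+1$, and the Cauchy--Schwarz inequality proves the lemma.
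\qed

\subsection{Proof of Lemma \ref{l:switch}}
All simple completions of $\xi$ have the same number of pairs. Given $R$ and $\omega_t=\xi$, the probability of a completion $\omega$ is thus proportional to
$$
W(\omega)=\exp\Big(-N^{\eps/2}\sum_{j=0}^N|R_j-m_j(\omega,\varnothing)|\Big).
$$
Write $P=|\Pi_\xi|$. By regularity, $P\ge\theta N/4$.

Let $\omega$ be a completion in which $a\not\sim b$. Choose probes $\sigma,\sigma'\in\Pi_\xi$, and put $z=\omega(s)$, $z'=\omega(s')$, $\gamma=\omega(\sigma)$ and $\gamma'=\omega(\sigma')$. The switching replaces
$$
sz,\ s'z',\ \sigma\gamma,\ \sigma'\gamma'\qquad\text{by}\qquad ss',\ \sigma z,\ \sigma'z',\ \gamma\gamma'.
$$
We allow it when two conditions hold.
\begin{itemize}
\item[(1)] The nodes $[\sigma],[\sigma'],[\gamma],[\gamma']$ differ from each other and from $a,b,[z],[z']$.
\item[(2)] In $\omega$, we have $[\sigma]\not\sim[z]$, $[\sigma']\not\sim[z']$ and $[\gamma]\not\sim[\gamma']$.
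\end{itemize}
The result is a simple completion $\omega'$ that contains $ss'$. The requirement $[\gamma]\not\sim[\gamma']$ is met by $P^2m_0(\omega,\xi)$ choices. Each of the other requirements excludes $O(\Delta P)$ choices. So the number of switchings from $\omega$ is
\begin{equation}\label{fwd}
P^2\big(m_0(\omega,\xi)+O(\Delta/P)\big).
\end{equation}

Conversely, let $\omega'$ be a simple completion that contains $ss'$. A switching that leads to $\omega'$ is specified by probes $\sigma,\sigma'\in\Pi_\xi$ and a stub $\gamma$ not used by $\xi$. These determine $z=\omega'(\sigma)$, $z'=\omega'(\sigma')$ and $\gamma'=\omega'(\gamma)$. The choice is valid exactly when (1) holds, $[z],[z']\notin\{a,b\}$, and in $\omega'$
$$
a\not\sim[z],\qquad b\not\sim[z'],\qquad[\sigma]\not\sim[\gamma],\qquad[\sigma']\not\sim[\gamma'].
$$
The first two non-adjacencies are met by $P^2L_\xi\,m_a(\omega',\xi)m_b(\omega',\xi)$ choices. Each other requirement excludes $O(\Delta)$ values of one of $\sigma,\sigma',\gamma$ when the other two are fixed. Since $L_\xi\ge P$, the number of switchings into $\omega'$ is
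\begin{equation}\label{bwd}
P^2L_\xi\big(m_a(\omega',\xi)\,m_b(\omega',\xi)+O(\Delta/P)\big).
\end{equation}

A switching changes the partners of at most $8$ probes, and each of these affects the count in $m_j$ for $O(\Delta)$ nodes $j$. It also changes $8$ edges, and each of these affects the counts of its two endpoints by at most $\Delta$. Finally, $m_0$ changes by $O(1/N+\Delta^2/N^2)$. Altogether,
$$
\sum_{j=0}^N|m_j(\omega,\varnothing)-m_j(\omega',\varnothing)|=O(\Delta/N),\qquad\text{so}\qquad \frac{W(\omega')}{W(\omega)}=1+O(N^{-\eps/2}).
$$

We now count the switchings, with weights $W$, in both directions. By regularity, the completions outside $\mathcal G_t$ have negligible probability. On $\mathcal G_t$, we may replace each $m_j$ in \eqref{fwd} and \eqref{bwd} by $R_j$, with error $O(N^{-\eps/3})$. Since $m_0$ is an average of the other $m_j$, all of $R_0,R_a,R_b$ are at least $N^{-3\delta}/2$. The relative errors are therefore $O(N^{-\eps/4})$. Writing $\widehat\prob$ for the conditional probability, we obtain
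$$
\widehat\prob(\omega(s)=s')=\big(1+O(N^{-\eps/4})\big)\,\rho\ \widehat\prob(a\not\sim b),
$$
up to a negligible additive error. Summing over the $r_ar_b$ choices of $s$ and $s'$ gives
$$
\widehat\prob(a\not\sim b)=\frac{1+O(N^{-\eps/4})}{1+r_ar_b\rho}.
$$
The additive errors are absorbed because $\rho/(1+r_ar_b\rho)\ge N^{-C}$. This proves the lemma.
\qed

\begin{thebibliography}{99}\small
\bibitem{AC} L.~Addario-Berry and G.~Crudele. Universal diameter bounds for random graphs with given degrees. arXiv:2507.10759 (2025).
\bibitem{ARY} L.~Addario-Berry, B.~Reed and C.~Yap. Diameters and mixing times for giant components of random graphs with given degrees. arXiv:2605.16511 (2026).
\bibitem{BH} A.~Barvinok and J.A.~Hartigan. The number of graphs and a random graph with a given degree sequence. \emph{Random Structures Algorithms} 42 (2013).
\bibitem{BDM} T.~Britton, M.~Deijfen and A.~Martin-L\"of. Generating simple random graphs with prescribed degree distribution. \emph{J.\ Stat.\ Phys.} 124 (2006).
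\bibitem{CDS} S.~Chatterjee, P.~Diaconis and A.~Sly. Random graphs with a given degree sequence. \emph{Ann.\ Appl.\ Probab.} 21 (2011).
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{Theory of Cryptography Conference} (2006).
\bibitem{EHHZ} H.~van den Esker, R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski. Distances in random graphs with infinite mean degrees. \emph{Extremes} 8 (2005).
\bibitem{GHSS} P.~Gao, R.~van der Hofstad, A.~Southwell and C.~Stegehuis. Counting triangles in power-law uniform random graphs. arXiv:1812.04289.
\bibitem{GIM} P.~Gao, M.~Isaev and B.D.~McKay. Sandwiching dense random regular graphs between binomial random graphs. \emph{Probab.\ Theory Related Fields} 184 (2022).
\bibitem{GO} P.~Gao and Y.~Ohapkin. Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity. arXiv:2007.02216.
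\bibitem{HHV} R.~van der Hofstad, G.~Hooghiemstra and P.~Van Mieghem. Distances in random graphs with finite variance degrees. \emph{Random Structures Algorithms} 27 (2005).
\bibitem{HHZ04} R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski. Distances in random graphs with infinite mean degrees. arXiv:math/0407091 (2004).
\bibitem{HHZ07} R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski. Distances in random graphs with finite mean and infinite variance degrees. \emph{Electron.\ J.\ Probab.} 12 (2007).
\bibitem{HK} R.~van der Hofstad and J.~Komj\'athy. When is a scale-free graph ultra-small? \emph{J.\ Stat.\ Phys.} 169 (2017). Numbering as in arXiv:1611.03639.
\bibitem{Janson} S.~Janson. The probability that a random multigraph is simple. \emph{Combin.\ Probab.\ Comput.} 18 (2009).
\bibitem{KV} J.H.~Kim and V.H.~Vu. Sandwiching random graphs: universality between random graph models. \emph{Adv.\ Math.} 188 (2004).
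\bibitem{McKay} B.D.~McKay. Subgraphs of random graphs with specified degrees. \emph{Congr.\ Numer.} 33 (1981).
\bibitem{Meh} B.~Mehrdad. Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density. arXiv:2611.02191 (2026).
\end{thebibliography}

\end{document}
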